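\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\ex}{ex}

\begin{document}
\title{Strong Facets of the Linear Ordering Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52B12, 90C57; Secondary 05A05}
\keywords{Linear ordering polytope, Acyclic subgraph polytope, Facets, Inversion sets, Integrality gap}

\begin{abstract}
Goemans and Hall showed in 1996 that the linear ordering polytope has facets of strength arbitrarily close to $2$, and left open the problem of finding them.
We solve this problem with a closed-form family of facets with coefficients $0$ and $1$.
We then construct, in deterministic polynomial time, facets on $n$ items of strength $2-O(\log^7n/\sqrt n)$, which is optimal up to the logarithmic factor.
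The same method gives facets that asymptotically attain the integrality gap $2$ of the standard linear relaxation.
\end{abstract}
\maketitle

\section{Introduction}
For a linear order on $n$ items, put $x_{uv}=1$ if $u$ precedes $v$, and $x_{uv}=0$ otherwise.
The convex hull of these vectors is the \emph{linear ordering polytope} $P_n$.
Using the equations $x_{uv}+x_{vu}=1$, every facet can be written, uniquely up to scaling, as
\begin{equation}\label{eq:normal}
\sum_{u\ne v}a_{uv}x_{uv}\le b,\qquad a_{uv}\ge0,\quad a_{uv}a_{vu}=0 .
\end{equation}
Its \emph{strength} is $\sum a_{uv}/b$.
An order or its reverse collects at least half of the total weight, so the strength is at most $2$.
Our subject is the following problem, which goes back to Goemans and Hall \cite{GH}.

\begin{problem}\label{prob:strength}
Describe facets of $P_n$ whose strength tends to $2$.
\end{problem}

Thus we look for weighted digraphs that define facets, although no ranking agrees with much more than half of their weight.

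The polytope $P_n$ is the model polytope of the inversion model for ranked data \cite{SW}.
Its facets say which tables of pairwise preferences can come from a distribution on rankings, and they are the cutting planes for the linear ordering problem.
Its edges are well understood: Katth\"an \cite{Kat}, completing an argument of Young, characterised them by decompositions of inversion sets.
The situation for facets is different.
Goemans and Hall proved by the probabilistic method that the supremum of the strengths is $2$, while the classical families reach only slightly more than $3/2$.
They also studied inequalities from Paley tournaments. These have strength $2-O(\log n/\sqrt n)$ by \cite[Chapter 9]{AS}, but were shown to define facets only in small cases.
Many further facets have been found since \cite{DFJ,Fio1,Fio2}. To our knowledge, no explicit family has been shown to solve Problem~\ref{prob:strength}.

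A more demanding question arises from the work of Newman and Vempala \cite{NV}.
Let $Q_n$ be the standard relaxation of $P_n$, given by $x_{uv}\ge0$, $x_{uv}+x_{vu}=1$ and $x_{uv}+x_{vw}+x_{wu}\le2$.
The \emph{gap} of \eqref{eq:normal} is $\max_{x\in Q_n}a\cdot x/b$. It is at most the strength.

\begin{problem}\label{prob:gap}
Describe facets of $P_n$ whose gap tends to $2$.
\end{problem}

The non-constructive argument in \cite{NV} shows that such facets exist, and that the integrality gap remains $2$ after all fence inequalities are added.
In both problems, the difficulty is to pass from a valid inequality to a facet.
A valid inequality is implied by a positive combination of facets, and one of these is at least as strong, but this gives no way of writing that facet down.
Even the best right-hand side for given coefficients is NP-hard to compute in general.

We solve both problems. Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:main} contains the main results.
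Theorem~\ref{thm:fence} answers Problem~\ref{prob:strength} in closed form.
Theorem~\ref{thm:complete} completes a pseudorandom bipartite digraph to a facet by adding arcs of small total weight.
From it we obtain, in Theorem~\ref{thm:main}, facets of strength $2-O(\log^7n/\sqrt n)$ and facets of gap $2-O(\log\log n/\log n)$.
In Section~\ref{sec:further} we show that both rates are nearly optimal. We also transfer the results to the acyclic subgraph polytope, which is the setting of \cite{GH}.
The appendix proves a result that turns quadratic inequalities into facets of $P_n$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We write $u\prec v$ if $u$ precedes $v$, and $[\,\cdot\,]$ for the truth value of a statement. For an integer $N$ we put $[N]=\{1,\dots,N\}$.
A pair $\{i<j\}\subset[N]$ has \emph{length} $j-i$, and it is \emph{inverted} in an order if $j\prec i$.
A set $X$ \emph{sorts} an order if it meets every inverted pair.
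Logarithms are binary, and $\|G\|$ is the spectral norm.
An \emph{initial sum} of a row or column is the sum of its first $j\ge0$ entries.
For a polynomial $\Phi$, let $|\Phi|$ be the sum of the absolute values of its coefficients.

A non-constant affine function $\Phi\ge0$ on $P_n$ defines a facet if every affine function $\Psi$ that vanishes on the orders with $\Phi=0$ is a multiple of $\Phi$.
Given $\Psi$, we denote by $c(u,v)=-c(v,u)$ its change when two adjacent items $v,u$ are replaced by $u,v$.
A facet of $P_n$ remains a facet of $P_{n'}$ for $n'>n$, with zero coefficients on the new pairs \cite{GJR}.

\subsection{Two estimates}
The first estimate is the halving argument used for Paley tournaments in \cite{AS}.

\begin{lemma}\label{lem:stair}
Let $X$ consist of at most $N$ rows and columns of a matrix $G$, in any linear order.
The sum of $G_{ij}$ over the rows $i\in X$ and columns $j\in X$ with $j\prec i$ has absolute value at most $\frac12\|G\|\,|X|\lceil\log N\rceil$.
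\end{lemma}
\begin{proof}
The columns in the first half and the rows in the second half contribute at most $\|G\|\,|X|/2$ in absolute value.
Repeat this inside both halves. There are at most $\lceil\log N\rceil$ rounds.
\end{proof}

The second is of a kind known from monotonicity testing, see \cite{CS}.

\begin{lemma}\label{lem:sort}
Let $p$ be a power of two. Suppose that an order of $[3p]$ inverts $\iota$ pairs with length in $\{1,2,4,\dots,p\}$.
Then it is sorted by a set of size at most $8\iota$.
\end{lemma}
\begin{proof}
Take a maximal family of disjoint inverted pairs, say $\nu$ of them. Their union sorts the order.
For each pair $i<j$ of the family choose $m\in\{i,\dots,j\}$ uniformly.
Walk from $i$ to $m$, using first the powers of two in the binary expansion of $(m-i)\bmod p$, in increasing order, and then steps of length $p$.
Walk from $j$ down to $m$ in the same way.
Together these walks form a monotone path from $i$ to $j$, so one of the steps is inverted.

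The walk from $i$ can use $\{x,x+2^s\}$ only if $0\le x-i<2^{s+1}$, $m\equiv x\pmod{2^s}$ and $m\ge i+2^s$.
For each $i$ this has probability at most $2^{-s}$. The same holds for the walks from $j$.
So each step is used at most $4$ times in expectation, and $\nu\le4\iota$.
\end{proof}

\subsection{Rigid polynomials}
For each pair $e\subset[N]$, the \emph{inversion variable} $y_e$ indicates whether $e$ is inverted.
We also allow finitely many \emph{free variables} with values in $\{0,1\}$.
A \emph{state} is an order of $[N]$ together with values for the free variables.
Our polynomials are multilinear of degree at most two, and they contain no product of two inversion variables.
The \emph{edges} of a polynomial are the pairs of variables whose product occurs in it. Its \emph{zeros} are the states at which it vanishes.

\begin{definition}
A polynomial $\Phi$ is \emph{rigid} if the following hold.
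\begin{enumerate}
\item[(R1)] It is non-negative on all states and has at least two edges.
\item[(R2)] Every polynomial whose edges are edges of $\Phi$, and which vanishes on the zeros of $\Phi$, is a multiple of $\Phi$.
\item[(R3)] For every edge $\{y_e,x\}$ and each value of $x$, there is a zero with this value in which $e$ is inverted and its two items are adjacent.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:transfer}
Let $\Phi$ be a rigid polynomial with integer coefficients, having $\nu$ free variables and edges in total.
One can compute in polynomial time a facet $\widehat\Phi\ge0$ of $P_n$ with $n=N+O(\nu)$ and $|\widehat\Phi|=O(|\Phi|)$.
If $y_e$ lies in no edge of $\Phi$, then it has the same coefficient in $\Phi$ and $\widehat\Phi$.
\end{theorem}

The proof is in the appendix.
It adapts the graphical inequalities of Koppen \cite{Kop} and of Doignon, Fiorini and Joret \cite{DFJ} to variables that are attached to a given order.
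The use of gadgets to import facets from other polytopes is the theme of \cite{Fio1}.

\section{Main results}\label{sec:main}
\subsection{Subset fences}
Let $r\ge1$ and $m>2r$. As items we take the \emph{points} $1,\dots,m$ and all $r$-element sets $S$ of points.

\begin{theorem}\label{thm:fence}
The inequality
\[
\sum_{|S|=r}\Bigl(\sum_{i\in S}x_{iS}+\sum_{i\notin S}x_{Si}\Bigr)\le(m-r)\binom mr+\sum_{j<r}\binom mj
\]
defines a facet of the linear ordering polytope. For $m=2r+1$ its strength is
\[
\frac{2r+1}{r+4^r/\binom{2r+1}{r}}=2-O(r^{-1/2}).
\]
\end{theorem}

For $r=1$ this is the fence inequality of \cite{GJR}.

\begin{proof}
Fix an order of the points. Each set $S$ defines a walk from $0$, with a step $+1$ at its elements and a step $-1$ at the other points.
If $S$ is inserted where its walk has height $w$, then it contributes $m-r+w$.
Let $h_S$ be the maximum of the walk.
By the reflection principle, exactly $\binom m{r-j}$ sets have $h_S\ge j$, whatever the order of the points.
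So the inequality is valid, and equality holds exactly when every set sits at a maximum of its walk.
The formula for the strength follows from $\sum_{j\le r}\binom{2r+1}{j}=4^r$.

Let $\Psi$ vanish on the orders with equality.
For $S\ne S'$, list first $S\cap S'$, then a point outside $S\cup S'$, then the points of $S\setminus S'$ and $S'\setminus S$ alternately, and then the rest.
Both walks have a maximum directly after $S\cap S'$. Hence $c(S,S')=0$.

For $i\notin S$ and $j\in S$, list first $S\setminus\{j\}$, then $i,j$, and then the rest.
The walk of $S$ has maxima before $i$ and after $j$, so $c(i,S)+c(j,S)=0$.
Thus $c(j,S)$ has a common value $\lambda_S$ for $j\in S$, and it equals $-\lambda_S$ for $j\notin S$.
It follows that
\[
\sum_S\lambda_Sh_S+\sum_{i<j}c(i,j)[i\prec j]
\]
does not depend on the order of the points.

Now order $m-2$ of the points, and insert the other two at one place, either as $i,j$ or as $j,i$.
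Comparing the results gives
\[
c(i,j)+\sum_T(\lambda_{T\cup\{i\}}-\lambda_{T\cup\{j\}})=0 .
\]
Here $T$ runs over the $(r-1)$-sets whose walk on the $m-2$ points has a maximum at that place.
All these walks end at $2r-m<0$, so insertion at the end gives $c(i,j)=0$.

Next insert at the beginning, and rename the remaining points $1,\dots,m-2$.
Let $\chi(T)$ indicate that the walk of $T$ is never positive.
Then $\lambda_{T\cup\{i\}}-\lambda_{T\cup\{j\}}$, as a function of $T$, is orthogonal to all images of $\chi$ under $S_{m-2}$.
The functions on $(r-1)$-sets form a direct sum of pairwise non-isomorphic irreducible modules $V_0,\dots,V_{r-1}$, and $V_s$ contains
\[
T\longmapsto\prod_{l=1}^s\bigl([2l\in T]-[2l-1\in T]\bigr),
\]
see \cite{Fil}.
This function is non-negative on the support of $\chi$, and it is positive at $\{2,4,\dots,2r-2\}$.
So $\chi$ has a non-zero component in every $V_s$, and its images span the whole space.
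Hence all $\lambda_S$ are equal, which proves that we have a facet.
\end{proof}

\subsection{Penalties}
Subset fences use exponentially many items, so they only reach strength $2-O(1/\sqrt{\log n})$.
To do better, we penalise orders that are far from the identity, so that the exact optimum becomes computable.
A penalty with a generous weight would normally destroy the facet property.
The next proposition shows how to avoid this.

Let $h$ be an affine function of the state with integer coefficients, and let $K,q\ge1$ be integers.
Let $E_0,\dots,E_q$ be non-empty sets of variables with $|E_0|=2$, and put $\sigma=\sum|E_i|$. Define
\[
\ex_i=\max\Bigl(0,\sum_{x\in E_i}x-1\Bigr).
\]
A state is \emph{tight} if $h=\ex_0$ and $\ex_1=\dots=\ex_q=0$. It is \emph{clean} if in addition $\ex_0=0$.

\begin{proposition}\label{prop:penalty}
Assume the following.
\begin{enumerate}
\item[(a)] $h\le\ex_0+K^2\sum_{i\ge1}\ex_i$ on all states.
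\item[(b)] No non-zero affine function vanishes on all tight states.
\item[(c)] For each $i$, there is a clean state in which all variables of $E_i$ are $0$.
Each variable in $E_i$ equals $1$ in some clean state. For an inversion variable, this state can be chosen with its two items adjacent.
\end{enumerate}
Then there is an explicit integer polynomial $\Gamma$, in the variables of $\bigcup E_i$ and new free variables, such that $\Gamma-h$ is rigid.
It has $O(\sigma\log^2\sigma+K^2q^2)$ variables and edges, and $|\Gamma|=O(K^2(\sigma\log^2\sigma+q^2))$.
\end{proposition}
\begin{proof}
\emph{Construction.}
Label the variables of $E_i$ by words in $\{0,1\}^{r_i}$, $r_i\ge3$, at mutual Hamming distance at least $3$.
Shortened Hamming codes achieve $2^{r_i}=O(|E_i|\log\sigma)$. For $E_0$ use $000$ and $111$.
For a word $a$, let $z_{i,a}$ be the variable with label $a$ if there is one, and otherwise a new free variable, called a \emph{dummy}.

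Introduce a \emph{register} $\rho_i=(t_i,t_i',s_i)\in\{0,1\}^{2+r_i}$ of new free variables.
The Hamming distance $d_{i,a}$ from $\rho_i$ to $(1,0,a)$ is an affine function of $\rho_i$. Put
\begin{align*}
\Gamma_i&=t_i(1-t_i')-\sum_az_{i,a}(1-d_{i,a})\\
&=t_i(1-t_i')(1-z_{i,s_i})+\sum_{a:\,d_{i,a}\ge2}z_{i,a}(d_{i,a}-1).
\end{align*}
At most one label has $d_{i,a}\le1$, so $\Gamma_i\ge\ex_i$.

Let $b_0=1$, $b_i=K$ for $i\ge1$, and $\beta=2\sum b_i$. With further free variables $u_1,\dots,u_{\beta+3}$, put
\[
L=\sum_ib_i(t_i+t_i')+\sum_ju_j-\beta-1,\qquad
\Gamma=\binom L2+\sum_ib_i^2\,\Gamma_i ,
\]
with squares of variables reduced.
The inequality $\binom L2\ge0$ is a hypermetric inequality \cite{DL}.
Note that the products $t_it_i'$ cancel in $\Gamma$.
The size bounds follow by counting terms, and (R1) for $\Phi=\Gamma-h$ follows from (a).

\emph{Zeros.}
Unless stated otherwise, each dummy $z_{i,a}$ gets the value $[d_{i,a}=0]$.
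Given a clean state, call a value of $\rho_i$ \emph{allowed} if it gives $\Gamma_i=0$.
If the variable with label $a$ is $1$, the allowed values are those with $d_{i,a}\le1$.
If all variables of $E_i$ are $0$, all values are allowed except $(1,0,a)$ with $a$ a label.
For any $t,t'$ we can choose $u$ with $L\in\{0,1\}$.
So a clean state with allowed registers extends to a zero of $\Phi$, and (R3) follows from (c).
Tight states with $\ex_0=1$ extend too, because $\rho_0=(1,0,001)$ gives $\Gamma_0=1$.

For each clean state and each $i$, fix an allowed value with $t_i=t_i'=0$.
In Steps 1 and 2, the registers not under discussion take these values, and $u$ is a fixed function of $t,t'$.

\emph{Proof of} (R2).
Let $\Psi$ be a polynomial as in (R2). Write
\[
\Psi=\Psi_0+\Psi_1(t,t',u)+\sum_i\Bigl(\ell_i(s_i)+\sum_az_{i,a}\psi_{i,a}(\rho_i)\Bigr).
\]
Here $\Psi_0$ is affine in the original variables, $\Psi_1$ has no term $t_it_i'$, $\ell_i$ is linear and $\psi_{i,a}$ is affine.
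By changing $\Psi_0$, we may assume $\psi_{i,a}(0,0,a)=0$ for all labels $a$.

\emph{Step 1: $\psi_{i,a}$ vanishes wherever $d_{i,a}=1$.}
For a dummy, take a clean state for which the given value of $\rho_i$ is allowed; it exists by (c).
Both values of $z_{i,a}$ give zeros, which proves the claim.
For a label $a$, compare a clean state with $z_{i,a}=1$ and a clean state in which all variables of $E_i$ are $0$.
Every value with $d_{i,a}=1$ is allowed for both.
The difference of the two values of $\Psi$ is $\psi_{i,a}(\rho_i)$ plus a constant.
So $\psi_{i,a}$ is constant on these values, and the constant is $0$ by our normalisation.
In both cases $\psi_{i,a}=\lambda_{i,a}(1-d_{i,a})$ for some $\lambda_{i,a}$.

\emph{Step 2: $\ell_i=0$, and $\lambda_{i,a}$ does not depend on $a$.}
For the first claim, let all variables of $E_i$ be $0$ and vary $s_i$ in $\rho_i=(0,0,s_i)$.
For the second, take a clean state for which $(1,0,a)$ is allowed. Then $(0,0,a)$ is allowed as well.
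Comparing the two zeros expresses $\lambda_{i,a}$ as a difference of two values of $\Psi_1$ that do not depend on $a$.
Writing $\lambda_i=\lambda_{i,a}$, we obtain
\[
\Psi=\Psi_0+\Pi-\sum_i\lambda_i\Gamma_i,\qquad
\Pi=\Psi_1+\sum_i\lambda_it_i(1-t_i').
\]
Taking $t=t'=0$ shows that $\Psi_0$ is constant on clean states. We move this constant into $\Psi_1$.

\emph{Step 3: $\Pi$ is a multiple of $\binom L2$.}
Fix $t,t'$ such that $(t_i,t_i')=(0,1)$ for at most one $i$.
Take a clean state in which the variables of this $E_i$, if there is one, are $0$.
Then all registers can be completed to allowed values.
So $\Pi$ vanishes whenever $L\in\{0,1\}$, that is, on two consecutive layers $\sum u_j\in\{l,l+1\}$ with $1\le l\le\beta+1$.

The difference between the values of $\Pi$ at $(u_j,u_{j'})=(1,0)$ and at $(0,1)$ is affine in the other $u$'s.
It vanishes on two consecutive layers, hence identically.
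So $\Pi$ is symmetric in $u$, and it equals $\kappa\binom L2$ for our $t,t'$ and all $u$.
The number $\kappa$ is the coefficient of $u_1u_2$, so it does not depend on $t,t'$.

Now fix $u$, and set all pairs $(t_i,t_i')$ except two to $(0,0)$.
Then $\Pi-\kappa\binom L2$ is a quadratic polynomial in four variables that vanishes at $15$ of the $16$ points.
Its alternating sum over the cube is $0$, so it vanishes at all of them.
Each monomial involves at most two pairs, so $\Pi=\kappa\binom L2$.

\emph{Step 4.}
The coefficient of $t_it_i'$ gives $-\lambda_i=\kappa b_i^2$.
Hence $\Psi-\kappa\Phi=\Psi_0+\kappa h$.
This affine function vanishes on all tight states, so it is zero by (b).
\end{proof}

\subsection{Completing a digraph to a facet}
A matrix $C$ with entries $0,\pm1$ defines a bipartite digraph $D(C)$ on its rows and columns.
There is an arc from column $j$ to row $i$ if $C_{ij}=1$, and the opposite arc if $C_{ij}=-1$.

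\begin{theorem}\label{thm:complete}
Let $k\ge2$ be a power of two and $C\in\{0,\pm1\}^{k\times k}$.
Let the integer $\lambda\in[k]$ bound $\|C\|$ and the absolute values of all initial row and column sums.
Suppose that the rows and the columns are each divided into at most $\sqrt k$ classes, and that the classes of $i$ and $j$ determine whether $C_{ij}=0$.

Then one can compute in polynomial time a facet \eqref{eq:normal} on $O(k\log^4k)$ items which consists of the arcs of $D(C)$, with weight $1$, and further arcs of total weight $O(\lambda k\log^5k)$.
If $D(C)$ has $e$ arcs, then $b\le e/2+O(\lambda k\log^5k)$.
\end{theorem}

We first set up the data for Proposition~\ref{prop:penalty}, and then check its hypotheses in two lemmata.

Let $R$ be the diagonal matrix of the largest initial sums of the rows of $C$.
Let $R'$ be $R$ minus the diagonal matrix of the row sums.
Define $T,T'$ in the same way for the columns. These four matrices are non-negative. Put
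\[
G=\begin{pmatrix}0&0&-T&0\\0&0&0&-R'\\-R&0&C&R'\\0&-T'&T'&0\end{pmatrix}.
\]
The rows and columns of the third block form the \emph{core}.
We have $\|G\|\le5\lambda$, and $G$ has the following properties.
\begin{enumerate}
\item[(G1)] All initial row and column sums are at most $0$.
\item[(G2)] The rows and columns of the last two blocks have sum $0$.
Every core row and core column also has a vanishing initial sum with between $2k$ and $3k$ terms.
\item[(G3)] Consider a position outside $C$ and off the diagonals of the six diagonal matrices.
Its entry is $0$, and the initial row sum or the initial column sum ending there is $0$.
\end{enumerate}
The first two are immediate. For (G3), by symmetry we need only consider blocks on or above the block diagonal.
In the blocks $(1,1)$, $(1,2)$, $(2,2)$, $(2,3)$, $(4,4)$ use the row, and in $(1,4)$ use the column.
In $(1,3)$ and $(2,4)$ use the row below the diagonal and the column above it. In $(3,4)$ do the opposite.

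Let $p=8k$ and $N=3p$. Divide $[N]$ into consecutive intervals $A,M,B$ of size $p$.
Identify row $i$ of $G$ with the item $p+1-2i\in A$, and column $j$ with the item $2p+2j\in B$.
The \emph{gain} of an order is
\[
g=\sum_{i,j}G_{ij}\,[\text{column }j\prec\text{row }i].
\]
The \emph{markers} of a row or column are the variables $y_e$ where $e$ has length $1$ and contains that item.
Because of the spacing, each marker belongs to just one row or column.

We use free variables $f_A$ and $f_B$, and a free variable $f_{\alpha\beta}$ for each row class $\alpha$ and column class $\beta$ on which $C$ vanishes. Put
\[
h=g+f_A+f_B+\sum f_{\alpha\beta}-1,\qquad E_0=\{f_A,f_B\}.
\]
Number the classes in binary. Let $E_1,\dots,E_q$ be the non-empty sets in the following list.
\begin{enumerate}
\item[(E1)] For each $\ell\in\{1,2,4,\dots,p\}$: the variables of the pairs of length $\ell$ in $A\cup M$; those of the pairs of length $\ell$ in $M\cup B$.
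\item[(E2)] $f_A$ with the markers of all rows; $f_B$ with the markers of all columns.
\item[(E3)] The markers of all non-core rows and all columns; the markers of all non-core columns and all rows.
\item[(E4)] $f_A$ with all $f_{\alpha\beta}$; $f_B$ with all $f_{\alpha\beta}$.
\item[(E5)] For each digit position and each $\delta\in\{0,1\}$: the markers of the core rows whose class has digit $\delta$ there, together with all $f_{\alpha\beta}$ for which $\alpha$ has the other digit; likewise for columns and $\beta$.
\end{enumerate}
Thus $q=O(\log k)$ and $\sigma=O(k\log k)$.
Let $\Lambda=8\lambda\lceil\log N\rceil$, and let $K$ be the least positive integer with $K^2>8\Lambda(q+1)$.

\begin{lemma}\label{lem:valid}
Condition (a) of Proposition~\ref{prop:penalty} holds.
\end{lemma}
\begin{proof}
Suppose that $X$ sorts the order.
For a row $i\in X$, let $J_i$ be the shortest initial segment of the columns of $G$ that contains all columns outside $X$ preceding $i$.
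For a column $j\in X$, let $I_j$ be the shortest initial segment of the rows that contains all rows outside $X$ following $j$.
Then $g$ is the sum of the corresponding initial sums and a correction for the pairs inside $X$. By (G1),
\begin{equation}\label{eq:gain}
g\le\sum_{i,j\in X}G_{ij}\bigl([j\prec i]-[j\in J_i]-[i\in I_j]\bigr).
\end{equation}
Each of the three conditions says that $j$ precedes $i$ in a suitable order on $X$.
So Lemma~\ref{lem:stair} gives $g\le\Lambda|X|$.
Moreover, the bracket in \eqref{eq:gain} lies in $\{-1,0,1\}$.
Indeed, if $i\in I_j$ and $j\in J_i$, then $j$ precedes a row outside $X$ and $i$ follows a column outside $X$, so $j\prec i$.

Put $\xi=\sum_{i\ge1}\ex_i$ and $F=\max(f_A,f_B)+\sum f_{\alpha\beta}$.
Then $h-\ex_0=g+F-1$, and $F\le1+\xi$ by (E4).
Every pair of length at most $p$ lies in $A\cup M$ or in $M\cup B$.
By (E1) and Lemma~\ref{lem:sort} we can therefore take $|X|\le8(\xi+q)$.
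For $\xi\ge1$ this gives $g+F-1\le8\Lambda(\xi+q)+\xi\le K^2\xi$.

Now let $\xi=0$. Inside $A\cup M$, at most one pair $\{v,v+1\}$ is inverted.
In that case at most one of $\{v-1,v+1\}$ and $\{v,v+2\}$ is an inverted pair of $A\cup M$.
So deleting $v$ or $v+1$ sorts $A\cup M$.
The same holds for $M\cup B$. Some item of $M$ survives both deletions, so the deleted items form a set $X$ that sorts the whole order.

By \eqref{eq:gain} we have $g\le0$, and we are done, unless $X$ consists of a row $i$ and a column $j$.
In that case $g\le|G_{ij}|$, and both $i$ and $j$ have a marker equal to $1$.
By (E2) and (E3) we have $f_A=f_B=0$, and both lie in the core.
If $F=0$, we use $g\le1$.
If $f_{\alpha\beta}=1$, then by (E5) the classes of $i$ and $j$ are $\alpha$ and $\beta$, so $g\le0$.
In both cases $g+F\le1$.
\end{proof}

\begin{lemma}\label{lem:span}
Conditions (b) and (c) of Proposition~\ref{prop:penalty} hold.
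\end{lemma}
\begin{proof}
We use the following states. Free variables that are not mentioned are $0$.
\begin{enumerate}
\item The identity order with exactly one free variable equal to $1$.
\item A \emph{single move} of gain $0$, that is, the identity with one item moved to another place.
At most one marker is $1$. We set $f_B=1$ if this is a row marker, and $f_A=1$ in all other cases.
\item For a core position $(i,j)$ with entry $1$ or $0$, move $i$ and $j$ between $M$ and $B$, with $j\prec i$. The gain is $G_{ij}$.
If the entry is $0$, set the corresponding $f_{\alpha\beta}$ to $1$.
\item For a core position $(i,j)$ with entry $-1$, move $i$ to the end and $j$ to the beginning.
By (G2) the gain is $0+0-G_{ij}=1$.
\end{enumerate}
Moving one item inverts at most one pair of each length.
With this, the list (E1)--(E5) shows that all these states are clean.
In addition, the identity with $f_A=f_B=1$ is tight.

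For the first part of (c), use a state of type (3) or (4) for $E_0$. Every other $E_i$ omits $f_A$ or $f_B$, so type (1) can be used.
For the second part, use type (1) for the free variables.
A pair inside $A\cup M$ or $M\cup B$ is inverted by moving its smaller item directly behind the larger one, and this move has gain $0$.

For (b), let an affine function vanish on all tight states.
The states with the identity order show that it has the form $\sum c_ey_e$.
We use the following observation: if moving an item just short of another item and moving it just past that item both have gain $0$, then $c_e=0$ for their pair.
This covers the pairs inside $A\cup M$ or $M\cup B$, and the pairs containing an item that is neither a row nor a column.
It also covers the positions in (G3).

Next, the states (3) give $c_e=0$ at core positions with entry $1$ or $0$.
By (G2) and the single moves, the $c_e$ sum to $0$ along every row and column of the last two blocks.
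So the states (4) give $c_e=0$ at core positions with entry $-1$.

Only the six diagonals remain.
The vanishing initial sums in (G2) settle the blocks $(3,1)$ and $(1,3)$.
The full sums of the core rows and columns then settle $(3,4)$ and $(4,3)$.
Finally, the sums of the rows and columns of the fourth block settle $(4,2)$ and $(2,4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Apply Proposition~\ref{prop:penalty} and then Theorem~\ref{thm:transfer}.
Since $K^2=O(\lambda\log^2k)$, we obtain a facet on $O(k\log^4k)$ items.
No $E_i$ contains a pair joining $A$ and $B$, so the arcs of $D(C)$ keep their weight $1$.
The other terms of $h$ have total weight $O(\lambda k)$, and $|\Gamma|=O(\lambda k\log^5k)$.
The proof of Theorem~\ref{thm:transfer} modifies only the quadratic terms, adding a bounded multiple of their weight.
So the arcs outside $D(C)$ have total weight $O(\lambda k\log^5k)$.

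In any order, the number of forward arcs of $D(C)$ is
\[
\frac e2+\sum_{j\prec i}C_{ij}-\frac12\sum_{i,j}C_{ij}.
\]
By Lemma~\ref{lem:stair} this is $e/2+O(\lambda k\log k)$.
Since $b$ is attained by some order, the bound on $b$ follows.
\end{proof}

\subsection{Facets of large strength and large gap}

\begin{theorem}\label{thm:main}
For every sufficiently large $n$ one can compute, deterministically and in time polynomial in $n$,
\begin{enumerate}
\item a facet of $P_n$ of strength $2-O(\log^7n/\sqrt n)$;
\item a facet of $P_n$ of gap $2-O(\log\log n/\log n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a power of four $k=\Theta(n/\log^4n)$ for which Theorem~\ref{thm:complete} uses at most $n$ items.
Unused items are added with zero coefficients.

(1) Let $H$ be the Sylvester--Hadamard matrix of order $k/2$, and let $C=H\otimes\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$.
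Then $\|C\|=\sqrt{2k}$, all initial sums lie in $\{0,\pm1\}$, and there are no zero entries.
Theorem~\ref{thm:complete} gives a facet of total weight at least $k^2$ with $b\le k^2/2+O(k^{3/2}\log^5k)$. This proves (1).

(2) Put $m=\sqrt k$ and $\Delta=(\log m)^{24}$. Let $\gamma$ be the largest integer with $4\Delta^\gamma\le m$.
Greedily construct a maximal bipartite graph on $m+m$ vertices with degrees at most $\Delta$ and girth greater than $\gamma$.
A ball of radius $\gamma$ has at most $m/2$ vertices.
So either all left vertices or at least $m/2$ right vertices have degree $\Delta$, and there are at least $m\Delta/2$ edges.

Put signs on the edges. Let $C_0$ be the resulting $m\times m$ matrix, and let $S$ be the symmetric signed adjacency matrix.
With $r=\lceil4\log(4m\Delta)/\log\Delta\rceil$, define
\[
Z=\operatorname{tr}S^{2r}+\sum_ww^{2r},
\]
where $w$ runs over the at most $2m\Delta$ initial row and column sums of $C_0$ that end at a non-zero entry.
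For large $m$ we have $r\le\Delta^{1/4}$.

For independent uniform signs, $\mathbb E\,w^{2r}\le(2r\Delta)^r$.
A closed walk contributes to $\mathbb E\operatorname{tr}S^{2r}$ only if it uses each edge an even number of times.
Such a walk takes at most $r$ steps to new vertices, with at most $\Delta$ choices each, and it has at most $r$ choices for each other step.
So there are at most $(4r\Delta)^r$ such walks from each vertex, and $\mathbb EZ\le4m\Delta(4r\Delta)^r$.
As a polynomial in the signs, $Z$ has $O(m\Delta^{2r+1})=m^{O(1)}$ terms.
The method of conditional expectations therefore finds in polynomial time signs with $Z^{1/(2r)}\le2\Delta^{3/4}$.
This bounds $\|C_0\|$ and all initial sums.

Replace each entry of $C_0$ by a constant $m\times m$ block to get $C$.
Theorem~\ref{thm:complete} applies with $\lambda=2m\Delta^{3/4}$ and $e\ge km\Delta/2$. It gives
\[
b\le\frac e2\bigl(1+O(1/\log m)\bigr).
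\]

It remains to find a good point of $Q_n$.
A directed cycle of $D(C)$ projects to a closed directed walk in $D(C_0)$, so it has more than $\gamma$ arcs.
Give cost $1/\gamma$ to the arcs of $D(C)$, and cost $1$ to all other ordered pairs of items.
Every directed cycle then costs at least $1$.
Decrease the costs to a minimal non-negative vector $w$ with this property.

We claim that $w_{uv}+w_{vu}=1$. The sum is at least $1$, and the claim is clear if one term is $0$.
Otherwise both arcs lie on cycles of cost exactly $1$.
The remaining parts of these cycles form a closed walk, so $2-w_{uv}-w_{vu}\ge1$.
Hence $x=1-w$ lies in $Q_n$, and $a\cdot x\ge(1-1/\gamma)e$.
Since $1/\gamma=O(\log\log n/\log n)$, this proves (2).
\end{proof}

\section{Further results}\label{sec:further}
We first show that the exponent $1/2$ in Theorem~\ref{thm:main} cannot be improved.
Up to the constant, this bound is known, see \cite{Alon}. We include the short proof.

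\begin{proposition}
Every facet of $P_n$ has strength at most $2-1/(4\sqrt n)$.
\end{proposition}
\begin{proof}
Put $W_{vu}=a_{vu}-a_{uv}$ and $s=\sum a_{uv}$.
For a uniformly random set $T$ of items, let $Y_v=\sum_{u\in T}W_{vu}$.
Place the items $v\notin T$ with $Y_v>0$ before $T$. Order each of these two sets so that at least half of its weight points forward.
Then add the other items one by one, each at the better end.
This shows that $2b-s\ge\sum_{v\notin T}\max(Y_v,0)$.

We have $\mathbb E\sum_{v\notin T}Y_v=0$, and $Y_v$ is independent of the event $v\in T$.
Khintchine's inequality and the Cauchy--Schwarz inequality now give
\[
2b-s\ge\frac14\sum_v\mathbb E|Y_v|\ge\frac1{8\sqrt2}\sum_v\Bigl(\sum_uW_{vu}^2\Bigr)^{1/2}\ge\frac s{6\sqrt n},
\]
and the claim follows.
\end{proof}

The second rate is nearly optimal too.
The minimum weight of a feedback arc set is at most $O(\log n\log\log n)$ times its fractional value \cite{ENSS,Sey}.
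So there is an $\varepsilon=\Omega(1/(\log n\log\log n))$ such that either $\max_{Q_n}a\cdot x\le(1-\varepsilon)s$ or $b\ge3s/4$.
Hence every gap is at most $2-\Omega(1/(\log n\log\log n))$.
We do not know how to remove the remaining factors $\log^7n$ and $(\log\log n)^2$.

Finally, we turn to the \emph{acyclic subgraph polytope}, the convex hull of the acyclic arc sets of the complete digraph.
The following standard argument applies to all facets constructed above.

\begin{proposition}
A facet \eqref{eq:normal} of $P_n$ with at least two positive coefficients is also a facet of the acyclic subgraph polytope.
\end{proposition}
\begin{proof}
It is valid, because every acyclic arc set extends to an order and $a\ge0$.
Let $a'\cdot x$ be constant on the acyclic sets with equality.
If $a_{uv}=0$, then some order with equality has $u\prec v$, since the facet is not $x_{vu}\le1$.
Deleting this arc preserves equality, so $a'_{uv}=0$.
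As we have a facet of $P_n$, there is a $\kappa$ with $a'_{uv}-a'_{vu}=\kappa(a_{uv}-a_{vu})$ for all $u,v$. Hence $a'=\kappa a$.
\end{proof}

\section{Appendix: From rigid polynomials to facets}
Here we prove Theorem~\ref{thm:transfer}. Let $\Phi$ be rigid.
For each edge, all four values of its two variables occur among the zeros.
Otherwise the indicator of the missing value would be a multiple of $\Phi$, which has at least two edges.
For the same reason, every free variable equals $1$ in some zero.

We begin with a form of the edge subdivision known from the cut polytope \cite{BM}.

\begin{lemma}\label{lem:subdiv}
Let $\theta xx'$ be a quadratic term of $\Phi$, and let $z$ be a new free variable.
Put $\ell=x'$ if $\theta<0$, and $\ell=1-x'$ if $\theta>0$. Let
\[
U=(1-x)(1-\ell)+z(x+\ell-1).
\]
Then $\Phi'=\Phi+|\theta|U$ satisfies (R1) and (R2), and every zero of $\Phi$ extends to a zero of $\Phi'$.
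The term $\theta xx'$ is replaced by $|\theta|zx-\theta zx'$ and terms of lower degree.
\end{lemma}
\begin{proof}
We have $U=1-z$ if $x=\ell=0$, $U=z$ if $x=\ell=1$, and $U=0$ otherwise.
So only (R2) needs proof.
Let $\Psi$ vanish on the zeros of $\Phi'$ and have only edges of $\Phi'$.
For $(x,\ell)=(1,0)$ and $(0,1)$, both values of $z$ give zeros.
Hence the terms of $\Psi$ containing $z$ add up to $\mu z(x+\ell-1)$ for some $\mu$.
Then $\Psi-\mu U$ does not involve $z$ and vanishes on the zeros of $\Phi$, so it equals $\kappa\Phi$.
The coefficient of $xx'$ gives $\mu=\kappa|\theta|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Apply Lemma~\ref{lem:subdiv} once to every edge containing an inversion variable, taking that variable as $x$.
Call the new variables \emph{anchored}.
Then apply it once to every edge with a negative coefficient. We keep the name $\Phi$.
Now all edges have positive coefficients.
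Only anchored variables are joined to inversion variables, each to exactly one, and no two anchored variables are joined.
By (R3), a variable anchored at $y_e$ equals $1$ in some zero in which $e$ is inverted and its items are adjacent.

Denote all variables by $x_i$.
For each free variable introduce two new items $a_i,b_i$.
If $x_i=y_e$, let $a_i$ be the larger and $b_i$ the smaller item of $e$.
An order of all items then determines a state by $x_i=[a_i\prec b_i]$.
Obtain $\widehat\Phi$ from $\Phi$ by replacing each product $x_ix_j$ with
\begin{equation}\label{eq:koppen}
[a_i\prec b_j]+[a_j\prec b_i].
\end{equation}
If $x_i=x_j=1$, this is at least $1$. So $\widehat\Phi\ge\Phi\ge0$.
The claims on the size and on the coefficients hold by construction.

Every zero of $\Phi$ gives \emph{standard orders} as follows.
The order of $[N]$ forms the \emph{middle part}.
For the free variables with value $0$, put the $b_i$ in a \emph{left part} and the $a_i$ in a \emph{right part}, each in any order.
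For each free variable with value $1$, insert the consecutive block $a_ib_i$ into the middle part.
If it is anchored at $y_e$, it must lie between the items of $e$ when $y_e=0$, and not between them when $y_e=1$. Otherwise its place is arbitrary.
In a standard order, \eqref{eq:koppen} equals $x_ix_j$ for every edge. So $\widehat\Phi=0$ there.
If the items of an inverted pair $e$ are adjacent in the order of $[N]$, we can keep them adjacent, because no block is forced into this particular place.

Let $\Psi$ be an affine function vanishing on the orders with $\widehat\Phi=0$. We determine $c$ in three steps.

(1) \emph{Let $x_i$ be free, and let $w$ be an item belonging neither to $x_i$ nor to a neighbour of $x_i$. Then $c(a_i,w)=c(b_i,w)=0$.}
Take a standard order with $x_i=1$. If $x_i$ is anchored at $y_e$, let $e$ be inverted with adjacent items.
If $w$ lies in the left or right part, let it be the item of that part next to the middle.
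Each neighbour with value $1$ is a block not containing $w$, and each neighbour with value $0$ surrounds $w$.
So we can move $a_i$ and $b_i$ to form any of $a_ib_iw$, $a_iwb_i$ and $wa_ib_i$ without changing $\widehat\Phi$.

(2) \emph{For each edge $\{x_i,x_j\}$ we have $c(a_i,a_j)=c(b_i,b_j)=0$.}
Take a zero with $x_i=x_j=0$.
If both variables are free, reorder the left and right parts.
If $x_j$ is an inversion variable, then the other neighbours of $x_i$ are free and not anchored.
Put the blocks of those with value $1$ at the beginning of the middle part.
Now $b_i$, and $b_l$ for every neighbour $x_l$ of $x_i$, precede $a_j$.
So $a_i$ can be placed directly before or directly after $a_j$ without changing $\widehat\Phi$.
The argument for $b_i$ and $b_j$ is symmetric.

(3) \emph{For each edge $\{x_i,x_j\}$ we have $c(a_i,b_j)=c(a_j,b_i)$.}
Take a zero with $x_i=x_j=1$.
If both variables are free, one of them is not anchored. If one is an inversion variable, choose the zero with its items adjacent.
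In either case, the blocks $a_ib_i$ and $a_jb_j$ can stand next to each other in both orders.
Exchanging them and using (2) gives the claim.

By (1)--(3), $\Psi$ arises through the substitution \eqref{eq:koppen} from a polynomial whose edges are edges of $\Phi$.
The standard orders show that this polynomial vanishes on all zeros of $\Phi$.
By (R2) it is a multiple of $\Phi$, so $\Psi$ is a multiple of $\widehat\Phi$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Alon} N. Alon, \emph{Voting paradoxes and digraphs realizations}, Adv. Appl. Math. 29 (2002).
\bibitem{AS} N. Alon and J. Spencer, \emph{The Probabilistic Method}, 2nd ed., Wiley, 2000.
\bibitem{BM} F. Barahona and A. R. Mahjoub, \emph{On the cut polytope}, Math. Programming 36 (1986).
\bibitem{CS} D. Chakrabarty and C. Seshadhri, \emph{Optimal bounds for monotonicity and Lipschitz testing over hypercubes and hypergrids}, Proc. STOC 2013.
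\bibitem{DL} M. Deza and M. Laurent, \emph{Geometry of Cuts and Metrics}, Springer, 1997.
\bibitem{DFJ} J.-P. Doignon, S. Fiorini and G. Joret, \emph{Weighted graphs defining facets: a connection between stable set and linear ordering polytopes}, Discrete Optim. 6 (2009), arXiv:0809.3724.
\bibitem{ENSS} G. Even, J. Naor, B. Schieber and M. Sudan, \emph{Approximating minimum feedback sets and multicuts in directed graphs}, Algorithmica 20 (1998).
\bibitem{Fil} Y. Filmus, \emph{An orthogonal basis for functions over a slice of the Boolean hypercube}, Electron. J. Combin. 23 (2016).
\bibitem{Fio1} S. Fiorini, \emph{How to recycle your facets}, Discrete Optim. 3 (2006).
\bibitem{Fio2} S. Fiorini, \emph{$\{0,\frac12\}$-cuts and the linear ordering problem: surfaces that define facets}, SIAM J. Discrete Math. 20 (2006), 893--912.
\bibitem{GH} M. X. Goemans and L. A. Hall, \emph{The strongest facets of the acyclic subgraph polytope are unknown}, Proc. IPCO 1996.
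\bibitem{GJR} M. Gr\"otschel, M. J\"unger and G. Reinelt, \emph{Facets of the linear ordering polytope}, Math. Programming 33 (1985), 43--60.
\bibitem{Kat} L. Katth\"an, \emph{Decomposing sets of inversions}, arXiv preprint, 2011.
\bibitem{Kop} M. Koppen, \emph{Random utility representation of binary choice probabilities: critical graphs yielding critical necessary conditions}, J. Math. Psych. 39 (1995).
\bibitem{NV} A. Newman and S. Vempala, \emph{Fences are futile: on relaxations for the linear ordering problem}, Proc. IPCO 2001.
\bibitem{Sey} P. D. Seymour, \emph{Packing directed circuits fractionally}, Combinatorica 15 (1995).
\bibitem{SW} B. Sturmfels and V. Welker, \emph{Commutative algebra of statistical ranking}, J. Algebra 361 (2012), arXiv:1101.1597.
\end{thebibliography}
\end{document}
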